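\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[letterpaper, total={16cm, 21cm}]{geometry}
\newcommand{\ab}[1]{\langle #1\rangle}

\title{An All-Orders SMEFT Basis for Amplitudes of Any Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Standard Model effective field theory (SMEFT) has been described to all orders in $1/\Lambda$ for vertices with two or three particles. We extend this description to any number of particles. We construct a complete and non-redundant basis, at every dimension, in which each operator has a definite multiplicity $n$, the number of legs of its smallest vertex after electroweak symmetry breaking. For $n\ge4$ these vertices form a basis of the massive contact amplitudes. No other basis describes the amplitudes with at most $n$ legs with fewer Wilson coefficients. The construction fixes the dimension at which any contact amplitude becomes a free parameter. For an amplitude growing as $E^\omega$ this dimension is at most $\omega+3n$, and the bound is attained. For $2\to2$ scattering of electroweak and Higgs bosons we count the new parameters in closed form: there are $46, 212, 449, 688,\dots$ at dimension $8,10,12,14,\dots$.
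\end{abstract}

\section{Executive summary}

The uncertainty of a SMEFT analysis depends on the operators that were left out of it. The Snowmass report on theory techniques for precision physics (Ref.~\cite{TF06}, Sec.~2.6) identifies one class of processes for which these operators are under complete control. For $1\to2$ processes, the geometric SMEFT (geoSMEFT)~\cite{geo} lists the contributing operators at every dimension. The restriction to three particles remains in the most recent implementation~\cite{AM26}, whose larger vertices stop at dimension eight. It leaves out the contact interactions probed by Drell-Yan tails, diboson production and vector boson scattering.

This paper removes the restriction. We bring the full Lagrangian to the form
\begin{equation}
{\cal L}={\cal L}_{\rm SM}+\sum_{Q,m}\frac{C_{Q,m}}{\Lambda^{d_Q+2m-4}}\;\xi^m Q\,,
\qquad \xi=H^\dagger H-\frac{v^2}{2}\,,
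\label{eq:L}
\end{equation}
where $v$ is the tree-level vacuum expectation value of the full theory. The operators $Q$, of dimension $d_Q$, will be called cores. Apart from a short explicit list, each core is an electroweak multiplet of massless contact amplitudes contracted with the fewest Higgs fields that make it gauge invariant.

We prove that these operators are a basis at every dimension, and that the basis is triangular with respect to the number of external particles. Once the amplitudes with fewer than $n\ge4$ legs are known, every $n$-point contact amplitude corresponds to exactly one combination of new Wilson coefficients. This gives the exact number of parameters on which the amplitudes with at most $n$ legs depend. At fixed $n$ that number grows as a power of the dimension $d$, whereas the whole basis grows as $\exp(c\,d^{3/4})$~\cite{MeliaPal}.

The results hold for any number of generations, with all masses kept, and include violation of $CP$, baryon number and lepton number. They concern tree amplitudes in four dimensions. Topological $\theta$ terms are ignored. Section~2 constructs the operators and proves completeness. Section~3 proves independence and derives the consequences for amplitudes.

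\section{An operator basis at all dimensions}

\subsection{Introduction}

Complete SMEFT bases are known at dimension eight~\cite{Murphy,Li} and have been generated through dimension twelve~\cite{Harlander}. They are organized by the fields of the unbroken phase. After symmetry breaking, an operator with many fields can contribute to a vertex with few, and integration by parts changes which operators do so. The following works are closest to ours.
\begin{itemize}

\item The geoSMEFT~\cite{geo} collects undifferentiated Higgs fields into functions that multiply a few composite structures. We use the same separation. Assi and Martin have organized larger vertices by their number of legs and their energy growth~\cite{AM25}. The alignment of operators with broken-phase observables, using factors of $\xi$, is familiar at dimension six~\cite{GPR}.

\item Massive contact terms have been classified on shell~\cite{DKSW,CCLL} and matched to the SMEFT at dimensions six and eight~\cite{LMSW,GLS}. The matching of Ni {\it et al.}~\cite{Ni} reaches eight external particles, at dimension at most eight. They also find that structures containing conserved currents need separate treatment.

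\item Northey {\it et al.}~\cite{Northey} observe that each contact term involves finitely many tensors in the Higgs spurion, determined by the charges of its legs. They work out the vector boson masses and the three-point couplings to massless fermions, and note that the method can be extended. Our use of weak isospin is a version of this idea.

\item The homological treatment of integration by parts follows Ref.~\cite{HLMM}. Gr\'af {\it et al.}~\cite{Graf} split a massive vector into Goldstone and field-strength parts, and enumerate by hand the exceptional forms that appear in Sec.~2.3. Related bases of Goldstone amplitudes are constructed in Ref.~\cite{SXY}.

\end{itemize}
What we add is a single basis that is adapted to both dimension and multiplicity, for all values of both, together with proofs of its completeness, independence and minimality. The first result is the following.
\begin{itemize}
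\item[(A)] {\it For every $d$, the operators $\xi^mQ$ of Sec.~2.4 with dimension between $5$ and $d$ are a basis of the SMEFT operators of dimension at most $d$, modulo total derivatives, equations of motion, and operators of dimension at most four.}
\end{itemize}
An operator and its Hermitian conjugate are counted separately throughout, so that all counts refer to real parameters.

\subsection{Building blocks}

Let $\phi$ denote the four real components of $H$, $\psi$ a left-handed fermion, and $X$ a self-dual field strength. Their conjugates are $\bar\psi$ and $\bar X$. A {\it letter} is the part of
\begin{equation}
D^p\phi\ \ (p\ge1),\qquad D^p\psi\ \ (p\ge0),\qquad D^pX\ \ (p\ge0),
\end{equation}
or of a conjugate, that is symmetric in all dotted and in all undotted spinor indices. An undifferentiated $\phi$ is not a letter. Every letter vanishes in the vacuum, as does $\xi$.

We assign the {\it degree} $\omega=0,\frac12,1,1$ to $\phi,\psi,X,D$, respectively. The dimension of a monomial is its degree plus its number of fields. Commutators and the Standard Model (SM) equations of motion make the replacements
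\begin{equation}
[D,D]\to X,\qquad D^2\phi\to\phi,\ \phi^3,\ \psi^2,\qquad
\gamma^\mu D_\mu\psi\to\phi\bar\psi,\qquad
D^\mu X_{\mu\nu}\to\bar\psi\psi,\ \phi D\phi .
\label{eq:eom}
\end{equation}
Each replacement lowers the degree and does not raise the dimension. Every operator can therefore be written in terms of letters and $\phi$, and at the highest degree its derivatives act as they do on free massless fields. We write $A\simeq0$ if $A$ reduces, by total derivatives and equations of motion, to terms of lower degree and no higher dimension.

\subsection{Products of letters and massless amplitudes}

In this subsection the fields are free and massless, and gauge invariance is not imposed. A Lorentz scalar made of $k$ letters has a $k$-point contact amplitude. This is a polynomial in the spinors $\lambda_i,\tilde\lambda_i$, modulo the ideal generated by $P=\sum_i\lambda_i\tilde\lambda_i$. An operator whose amplitude vanishes is a total derivative, but the current might contain an undifferentiated $\phi$. We need to know exactly when this can happen.
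\begin{itemize}
\item[(i)] {\it Outside the classes $(D\phi)^2$, $\bar\psi\psi D\phi$, $X(D\phi)^2$ and $\bar X(D\phi)^2$, a $k$-letter scalar with zero amplitude is the divergence of a $k$-letter current, up to a multiple of}
\begin{equation}
{\cal E}=\epsilon^{\mu\nu\rho\sigma}\epsilon_{IJKL}\,D_\mu\phi^ID_\nu\phi^JD_\rho\phi^KD_\sigma\phi^L .
\end{equation}
\item[(ii)] {\it For $k\le3$, the only other scalars that are not such divergences lie in the classes $1$, $\psi^2$, $X^2$, $\psi^2X$, $X^3$ and their conjugates.}
\end{itemize}

To prove these statements, treat the $k$ fields as distinguishable. Projecting on the correct statistics afterwards commutes with every step. The on-shell derivatives of a field of helicity $h$ form the space $M_h$ of polynomials in $\lambda,\tilde\lambda$ of that helicity. The scalar letters form the subspace $M_0'\subset M_0$ with no constant term.

Let $T$ be a tensor product of $k$ such spaces. The antisymmetric tensor operators $\Lambda^p\mathbb C^4\otimes T$, with the divergence as boundary map, form the Koszul complex of the four components of $P$. Let ${\sf K}_p(T)$ be the Lorentz-invariant part of its homology. Thus ${\sf K}_0(T)$ consists of scalars modulo divergences. We add $p$ to the degree of a rank-$p$ tensor, so that the boundary map preserves $\omega$.

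\paragraph{Products without $M_0'$.}
Here $T$ is a direct summand of $\mathbb C[\lambda_i,\tilde\lambda_i]$, and ${\sf K}_0(T)$ is the space of contact amplitudes. If four polynomials have a common zero set of codimension $c$, their Koszul homology vanishes for $p>4-c$ (Ref.~\cite{BH}, Theorem 1.6.17). The parts of $\{P=0\}$ on which the $2\times k$ matrix $\lambda$ has rank $2$, $1$, $0$ have dimension $4k-4$, $3k-1$, $2k$, the first being absent for $k=1$. Hence $c=2$ for $k=1$, $c=3$ for $k=2$, and $c=4$ for $k\ge3$. For $p\ge1$ only three cases remain.
\begin{itemize}
\item For $k=0$, the only invariant tensor is $\epsilon^{\mu\nu\rho\sigma}$.
\item For $k=1$ we have $p\le2$. The only vector is $\partial_\mu\phi$, and the only antisymmetric rank-two tensors are $X$ and $\bar X$.
\item For $k=2$ we have $p=1$. Every vector is a sum of terms $\lambda_a\tilde\lambda_b\ab{12}^\alpha[12]^\beta$. The conserved ones are $\ab{12}^\alpha[12]^\beta$ times $\lambda_1\tilde\lambda_2$, $\lambda_2\tilde\lambda_1$ or $p_1-p_2$. If $\alpha\ge1$, these are proportional to the divergences of $\ab{12}^{\alpha-1}[12]^\beta$ times $\lambda_1\lambda_1$, $\lambda_2\lambda_2$ or $\lambda_{(1}\lambda_{2)}$. The case $\beta\ge1$ is conjugate. Only $\alpha=\beta=0$ survives.
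\end{itemize}
A nonzero class with $p\ge1$ therefore carries one of the labels
\begin{equation}
\begin{split}
(\text{spinning fields};\ \omega;\ p+k)={}&(\text{none};4;4),\quad(\text{none};2;2),\quad(X\text{ or }\bar X;3;3),\\
&(\bar\psi\psi;2;3),\quad(\text{none};2;3).
\end{split}
\label{eq:labels}
\end{equation}

\paragraph{Products with $M_0'$.}
Let $U$ be a product of $k-1$ factors. Since $M_0/M_0'=\mathbb C$, the long exact homology sequence contains
\begin{equation}
{\sf K}_{p+1}(U)\longrightarrow{\sf K}_p(M_0'\otimes U)\longrightarrow{\sf K}_p(M_0\otimes U).
\end{equation}
Both maps preserve all three labels. By induction on the number of factors $M_0'$, Eq.~(\ref{eq:labels}) holds for every $T$ and every $p\ge1$.

Now take $p=0$ and replace the factors $M_0'$ by $M_0$ one at a time. The composition of these maps sends an operator to its amplitude, and it can have a kernel only at the labels (\ref{eq:labels}). The last label is impossible, because three scalar letters have $\omega\ge3$. The first describes $(D\phi)^4$. Its three contractions with the metric give the independent amplitudes $s^2,t^2,u^2$, which leaves only ${\cal E}$. The other labels are the excluded classes. This proves~(i).

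For $k\le3$, every product $\ab{ij}[ab]$ lies in the ideal generated by $P$. A nonzero amplitude thus contains only $\lambda$'s or only $\tilde\lambda$'s. It can contain neither derivatives nor scalar letters, which proves~(ii).

For $k\ge4$ the ideal generated by $P$ is a complete intersection, and its zero set is smooth on the dense part where $\lambda$ has rank two. The ideal is therefore radical. An amplitude is zero in the above sense exactly when it vanishes for all complex momenta with $P=0$.

\subsection{The cores}

Set $r=H^\dagger H$. Every polynomial in $\phi$ is uniquely a sum of powers of $r$ times harmonic polynomials. The harmonic polynomials of order $2I$ form the representation $(I,I)$ of $SO(4)$. They contain one electroweak multiplet of isospin $I$ for each hypercharge $Y=-I,\dots,I$. These are precisely the multiplets that have an electrically neutral member.

Let $S$ be a color-singlet multiplet of $k$-letter scalars, with degree $\omega$ and isospin $I$. If $S$ has no neutral member, no polynomial in $H$ makes it gauge invariant. Otherwise the invariants are polynomials in $r$ times a single operator, obtained by contracting $S$ with the conjugate harmonic multiplet ${\cal Y}_S$:
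\begin{equation}
Q_S={\cal Y}_S(H)\cdot S,\qquad d_{Q_S}=\omega+k+2I .
\label{eq:core}
\end{equation}
The gauge group acts transitively on the spheres of constant $r$, so ${\cal Y}_S$ does not vanish in the vacuum. Setting the undifferentiated Higgs fields to their vacuum value turns $Q_S$ into a nonzero multiple of the neutral member $S^0$. We call this the {\it vacuum form} of the core.

\paragraph{Regular cores.}
For $k\le3$, decompose the color singlets in the classes of (ii) into multiplets. For $k\ge4$, choose color-singlet multiplets whose amplitudes are a basis for the color-singlet amplitudes of $k$-letter scalars. At each degree this is a finite problem involving only massless amplitudes. The regular cores are the resulting operators (\ref{eq:core}), and each appears in Eq.~(\ref{eq:L}) with all $m\ge0$.

\paragraph{Special cores.}
The classes excluded in (i) must be treated explicitly. Define
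\begin{equation}
\begin{gathered}
N^a=H^\dagger\sigma^aH,\qquad J_\mu=iH^\dagger D_\mu H+{\rm h.c.},\qquad J^a_\mu=iH^\dagger\sigma^aD_\mu H+{\rm h.c.},\\
\tilde J_\mu=\tilde H^\dagger D_\mu H,\qquad \Omega=2i\,DH^\dagger\wedge DH,\qquad \Omega^a=2i\,DH^\dagger\wedge\sigma^aDH,
\end{gathered}
\end{equation}
with $(a\wedge b)_{\mu\nu}=a_\mu b_\nu-a_\nu b_\mu$. At the highest degree, $\Omega$ and $\Omega^a$ are the curls of $J$ and $J^a$. The color-singlet fermion currents, with arbitrary flavor indices, are the singlets $j$ and triplets $j^a$ of zero hypercharge, together with $\bar u\gamma d$, $\overline{e^c}\gamma l$ and their conjugates.

Under $SO(4)$ we have $D\phi=(\frac12,\frac12)$, with symmetric square $(0,0)+(1,1)$ and antisymmetric square $(1,0)+(0,1)$. The multiplets with a neutral member therefore have the following values of $2I$:
\begin{equation}
\begin{array}{c|c|c|c|c|c|c}
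(D\phi)^2& jD\phi & j^aD\phi & \bar u\gamma d\,D\phi & \overline{e^c}\gamma l\,D\phi & B(D\phi)^2 & W(D\phi)^2\\ \hline
0,2,2,2 & 1,1 & 1,1,3,3 & 1 & 2 & 0,2 & 0,2,2,2,2,4
\end{array}
\end{equation}
The operators in Table~\ref{tab:special} contain exactly these numbers of undifferentiated Higgs fields, and their vacuum forms are linearly independent. Their products with powers of $r$ are thus independent at each dimension, and have the right number to span each class. The special cores are the entries for which the last column gives a range of $m$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcclc}
\hline
Operator & $k$ & $d_Q$ & Vacuum form & Kept for\\ \hline
$DH^\dagger\cdot DH$ &2&4& $\frac14(w_1^2+w_2^2+x^2+z^2)$ & $m\ge1$\\
$J\cdot J$ &2&6& $z^2$ & $m\ge0$\\
$J\cdot Dr$ &2&6& $zx$ & removed\\
$Dr\cdot Dr$ &2&6& $x^2$ & removed\\ \hline
$j\cdot J$ &3&6& $jz$ & $m\ge0$\\
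$j^a\cdot J^a$ &3&6& $j^1w_2-j^2w_1-j^3z$ & $m\ge0$\\
$j^a\cdot DN^a$ &3&6& $j^1w_1+j^2w_2-j^3x$ & $m\ge1$\\
$N^aj^a\cdot J$ &3&8& $-j^3z$ & $m\ge0$\\
$(\bar u\gamma d)\cdot\tilde J$ and h.c. &3&6& $\frac12(\bar u\gamma d)(w_1-iw_2)$ & $m\ge0$\\
$(\overline{e^c}\gamma\tilde H^\dagger l)\cdot\tilde J$ and h.c. &3&7& $\frac12(\overline{e^c}\gamma\nu)(w_1-iw_2)$ & $m\ge0$\\
$j\cdot Dr$ &3&6& $jx$ & removed\\
$N^aj^a\cdot Dr$ &3&8& $-j^3x$ & removed\\ \hline
$B\cdot\Omega$ &3&6& $B(w_1w_2+xz)$ & $m\ge1$\\
$W^a\cdot\Omega^a$ &3&6& $W^1(w_1z-w_2x)+W^2(w_2z+w_1x)$ & $m\ge1$\\
 &&& $\quad+\,W^3(w_1w_2-xz)$ &\\
$W^a\cdot(DN^a\wedge J+N^a\Omega)$ &3&8& $W^1w_1z+W^2w_2z-W^3(w_1w_2+2xz)$ & $m\ge1$\\
$W^a\cdot(J^a\wedge J)$ &3&8& $W^1w_2z-W^2w_1z$ & $m\ge0$\\
$B\cdot(Dr\wedge J)$ &3&8& $Bxz$ & removed\\
$W^a\cdot(Dr\wedge J^a)$ &3&8& $W^1xw_2-W^2xw_1-W^3xz$ & removed\\
$W^a\cdot(Dr\wedge DN^a)$ &3&8& $W^1xw_1+W^2xw_2$ & removed\\
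$N^aW^a\cdot(Dr\wedge J)$ &3&10& $-W^3xz$ & removed\\ \hline
\end{tabular}
\caption{The special classes. Vacuum forms are given for $H=(0,1)^T$ and $DH=\frac12(w_1-iw_2,\,x-iz)^T$. In the last block, products of vectors are wedge products, and every operator also occurs with the dual field strength.}
\label{tab:special}
\end{table}

\paragraph{The basis.}
For a core with $k$ letters, the operator $\xi^mQ$ has dimension and {\it multiplicity}
\begin{equation}
d=d_Q+2m,\qquad n=k+m .
\label{eq:dn}
\end{equation}
The operators with $d\le4$ are $1$, $\xi$, $\xi^2$, the Yukawa terms, and the gauge kinetic and $\theta$ terms. They only change parameters of ${\cal L}_{\rm SM}$, whose potential we write as $\lambda_H\xi^2$, and are omitted from the sum in Eq.~(\ref{eq:L}).

\subsection{Completeness}

We use induction on increasing degree and, at fixed degree, on decreasing number of letters. The latter is possible because $k\le2\omega$.

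Consider a gauge-invariant operator $f(\phi)\cdot S$, where $S$ has $k$ letters. Suppose that $S$ is, at the highest degree, the divergence of a $k$-letter current $V^\mu$. We may choose $V^\mu$ in the same gauge representation as $S$. Then
\begin{equation}
f\cdot S+\frac{\partial f}{\partial\phi^I}\,D_\mu\phi^I\cdot V^\mu\simeq0 .
\end{equation}
The second term has the same degree and dimension and one more letter, so the induction applies to it. By (i) and (ii), we are left with polynomials in $r$ multiplying the regular cores, the entries of Table~\ref{tab:special}, and ${\cal E}$.

The divergence of $r^m\epsilon^{\mu\nu\rho\sigma}\epsilon_{IJKL}\phi^ID_\nu\phi^JD_\rho\phi^KD_\sigma\phi^L$ gives $(1+m/2)\,r^m{\cal E}\simeq0$, which removes ${\cal E}$. The divergences of $r^{m+1}$ times $J^\mu$, $j^\mu$ and $W^{a\mu\nu}D_\nu N^a$ give
\begin{equation}
r^mJ\cdot Dr\simeq0,\qquad r^mj\cdot Dr\simeq0,\qquad r^mW^a\cdot(Dr\wedge DN^a)\simeq0 .
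\end{equation}
The divergences of $r^m$ times $D^\mu r$, $N^aj^{a\mu}$, $B^{\mu\nu}J_\nu$, $W^{a\mu\nu}J^a_\nu$ and $W^{a\mu\nu}N^aJ_\nu$ give
\begin{equation}
\begin{aligned}
2r^m\,DH^\dagger\cdot DH+m\,r^{m-1}Dr\cdot Dr&\simeq0,\\
r^m\,j^a\cdot DN^a+m\,r^{m-1}N^aj^a\cdot Dr&\simeq0,\\
r^m\,B\cdot\Omega+m\,r^{m-1}B\cdot(Dr\wedge J)&\simeq0,\\
r^m\,W^a\cdot\Omega^a+m\,r^{m-1}W^a\cdot(Dr\wedge J^a)&\simeq0,\\
r^m\,W^a\cdot(DN^a\wedge J+N^a\Omega)+m\,r^{m-1}N^aW^a\cdot(Dr\wedge J)&\simeq0 .
\end{aligned}
\label{eq:rel}
\end{equation}
The same relations hold with dual field strengths. For $m\ge1$, Eq.~(\ref{eq:rel}) eliminates the remaining five entries marked as removed. For $m=0$ it eliminates the constant term of the polynomial multiplying each entry marked $m\ge1$. Rewriting a polynomial in $r$ as a polynomial in $\xi$ does not raise its dimension. This proves the spanning part of~(A). Independence is proved in Sec.~3.4.

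Each use of the equations of motion is a field redefinition whose other effects are of higher order in $1/\Lambda$~\cite{Arzt}. Iterating, and absorbing the term linear in $\xi$ into $v$ at each step, gives Eq.~(\ref{eq:L}) to any order.

\section{Amplitudes in the broken phase}

\subsection{Introduction}

We now expand around the vacuum at generic SM parameters, and regard amplitudes as functions of complex on-shell momenta. A {\it massive $n$-point contact amplitude} is the matrix element of a Lorentz-invariant, color-singlet, neutral polynomial of order $n$ in $h$, $W^\pm_\mu$, $Z_\mu$, the fermions, the linearized photon and gluon field strengths, and their derivatives. These are the contact terms of the Higgs EFT (HEFT). ``First order'' means linear in the Wilson coefficients and in shifts of the SM parameters, the latter taken modulo flavor rotations. We prove three statements.
\begin{itemize}
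\item[(B)] {\it For $n\ge4$, the $n$-leg vertices of the basis operators of multiplicity $n$ form a basis of the massive $n$-point contact amplitudes.}

\item[(C)] {\it Let $n\ge3$. To all orders in $1/\Lambda$, the masses and the tree amplitudes with at most $n$ legs depend only on the SM parameters and on the coefficients of multiplicity at most $n$. At first order, no linear combination of these parameters drops out. Hence, at any truncation dimension, no operator basis has fewer coefficients contributing to these amplitudes.}

\item[(D)] {\it For a massive contact amplitude ${\cal A}$ with $n\ge4$ legs, let $d({\cal A})$ be the least dimension of an operator that, at first order, adds ${\cal A}$ to the $n$-leg amplitudes and changes no mass and no amplitude with fewer legs. Then $d({\cal A})$ is the largest dimension in the expansion of ${\cal A}$ given by {\rm (B)}. If ${\cal A}$ grows as $E^\omega$ at high energy, then}
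\begin{equation}
\omega+n\le d({\cal A})\le\omega+3n ,
\label{eq:bound}
\end{equation}
{\it and the upper bound is attained for every even $n\ge4$.}
\end{itemize}

\subsection{Four or more particles}

In unitary gauge and at linear order in the fields,
\begin{equation}
\xi=vh,\qquad x_\mu\propto\partial_\mu h,\qquad z_\mu\propto m_ZZ_\mu,\qquad (w_1-iw_2)_\mu\propto m_WW^+_\mu .
\end{equation}
The scalar letters become the symmetric traceless derivatives of $x,z,w_{1,2}$. The smallest vertex of $\xi^mQ$ is a nonzero multiple of $h^m$ times the linearized vacuum form of $Q$. It has $n=k+m$ legs.

\paragraph{The vertices span.}
Give $h$ degree zero, and give $W_\mu$, $Z_\mu$ and their field strengths degree one. The curls of $w_{1,2}$ and $z$ are field strengths, so taking them lowers the degree just as the commutator in Eq.~(\ref{eq:eom}) does. The mass terms in the free field equations also lower it. The reduction of Sec.~2.5 can therefore be repeated for polynomials of order $n$, with $h$ in place of $\phi$. It leaves $h^m$ times the neutral members of the regular multiplets, the neutral structures of the special classes, and ${\cal E}$.

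A structure in the last two groups that contains $x$ is of the form $\partial_\mu h\,V^\mu$. Here $V^\mu$ is $D^\mu\phi$, a fermion current, $X^{\mu\nu}D_\nu\phi$ or its conjugate, or $\epsilon^{\mu\nu\rho\sigma}D_\nu\phi D_\rho\phi D_\sigma\phi$. Each is conserved up to terms of lower degree, so $h^m\partial_\mu h\,V^\mu\simeq0$. This removes ${\cal E}$, which always contains $x$.

Setting $x=0$ in Table~\ref{tab:special} shows that the special cores give a basis of the neutral structures that remain. They have $k\le3$, so $m=n-k\ge1$, and all of them are available at multiplicity $n$.

\paragraph{The vertices are independent.}
Let the momenta be of order $E\to\infty$ at fixed angles. A longitudinal polarization is $p^\mu/m_V+O(m_V/E)$. A scalar letter built from $W$ or $Z$ thus reaches its full degree in $E$ only on a longitudinal state, where it equals the massless Goldstone expression. A field-strength or fermion letter reaches its full degree only on the state of the corresponding helicity. A vertex of degree $\omega$ is therefore $O(E^\omega)$, and the coefficient of $E^\omega$ is its massless amplitude.

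Suppose that a combination of vertices vanishes. Then the massless amplitude of its part of highest degree vanishes, and we show that all coefficients in this part are zero. The external helicities identify the spinning letters. For given spinning letters, the classes with $k\le3$ have degrees that differ from one another and are lower than that of any product of four or more letters. We may therefore treat three cases separately.
\begin{itemize}
\item In a regular class with $k\le3$, the amplitude is the coefficient tensor times a single nonzero monomial in the spinor brackets. The coefficients vanish.

\item In a special class, take exactly $m$ external Higgs bosons, and let the other scalars be Goldstone bosons. Terms containing $x$ then do not contribute. The kinematic factor is $p_1\cdot p_2$, $\langle1|p_3|2]$, or $\ab{12}[23]\ab{31}$ or its conjugate, none of which vanishes for $n\ge4$. The vacuum forms of the special cores are independent at $x=0$, so the coefficients vanish.

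\item Among the terms with $k\ge4$, let $m$ be the largest power of $\xi$ present. Take $m$ external Higgs bosons of zero momentum and any $n-m$ other particles. A letter vanishes on a leg of zero momentum, so the terms with fewer undifferentiated $h$ drop out. What remains is $m!$ times a combination of the $(n-m)$-point amplitudes of the $S^0$. These were chosen to be independent, which is a contradiction.
\end{itemize}
This proves (B). It also shows that the energy growth of a combination of basis vertices equals the highest degree that occurs in it.

\subsection{Two and three particles}

There are finitely many basis operators of multiplicity at most three, and all have $d\le10$. We use the standard classification of on-shell three-point amplitudes~\cite{HPZH,DKSW}, according to which the following couplings are independent:
\begin{itemize}
\item $g_1^V,\kappa_V,\tilde\kappa_V,\lambda_V,\tilde\lambda_V$ for $WWV$ with $V=\gamma,Z$, together with $g_4^Z,g_5^Z$, and the minimal and $G^3$ couplings of three gluons;
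\item the vector and dipole couplings of fermions of each chirality, the vector couplings of photons and gluons being fixed by the charges;
\item $hW_\mu W^\mu$, $hZ_\mu Z^\mu$, $hX^2$, $h\psi^2$, their conjugates, and $h^3$.
\end{itemize}
These couplings and the masses determine the parameters at first order in the following sequence. Each step involves only its own parameters and those already fixed. Dual operators are understood throughout.
\begin{enumerate}
\item The $X^3$ cores are $G^3$, $\epsilon^{abc}W^aW^bW^c$ and $\epsilon^{abc}N^aW^bW^cB$. They are fixed by the $G^3$ couplings and by $\lambda_V,\tilde\lambda_V$.

\item The cubic vertex of $W^a\cdot(J^a\wedge J)$ is proportional to $(W^{+\mu\nu}W^-_\mu+{\rm h.c.})Z_\nu$. This core and its dual are fixed by $g_4^Z$ and $g_5^Z$.

\item Modulo the gauge kinetic terms, the $X^2$ cores of isospin one and two have vacuum forms $W^3_{\mu\nu}C^{\mu\nu}$ with $C=B,W^3$. The quadratic part is a total derivative or is removed by a linear redefinition of $W^3$ and $B$, which shifts $g_1^V$ and $\kappa_V$ equally. The cubic part is proportional to $C^{\mu\nu}W^+_\mu W^-_\nu$. These cores are therefore fixed by $\kappa_V-g_1^V$ and $\tilde\kappa_V$.

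\item The minimal three-vector couplings fix the three gauge couplings. Then $m_W$, $m_Z$ and $m_h$ fix $v$, the coefficient of $J\cdot J$, and $\lambda_H$.

\item A left-handed doublet has three Hermitian coefficient matrices, for $j\cdot J$, $j^a\cdot J^a$ and $N^aj^a\cdot J$. The polar decomposition of its $W$ coupling separates the second from the unitary mixing matrix. Its two $Z$ couplings fix the other two. The mixing and mass matrices fix the Yukawa and Weinberg operators. Each remaining current core gives its own $Z$ or $W$ vector coupling.

\item The vacuum forms of the $\psi^2X$ cores are a basis of the dipole couplings.

\item The operators $\xi\,DH^\dagger\cdot DH$ and $\xi J\cdot J$ are fixed by $hW_\mu W^\mu$ and $hZ_\mu Z^\mu$. The products of $\xi$ with the $X^2$ and $\psi^2$ cores are fixed by $hX^2$ and $h\psi^2$. Finally, $h^3$ fixes $\xi^3$.
\end{enumerate}
This exhausts the SM parameters and the operators of multiplicity at most three.

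\subsection{Minimality and the dimension of an amplitude}

\paragraph{Proof of (C) and (A).}
Equation~(\ref{eq:L}) has no tadpole, and an operator has no vertex with fewer legs than its multiplicity. A tree graph with at most $n$ legs contains no larger vertex. This proves the first sentence of (C).

Suppose that a first-order variation changes no mass and no amplitude with at most $n$ legs. By Sec.~3.3, it involves neither the SM parameters nor the coefficients of multiplicity at most three. Let $n'\ge4$ be the lowest multiplicity that it does involve. The change in the $n'$-leg amplitudes is a combination of contact vertices, which is nonzero by (B). Hence $n'>n$.

At any truncation dimension, the number of our parameters therefore equals the rank of the first-order map from parameters to these masses and amplitudes. The rank does not depend on the basis, so no basis can have fewer. This completes the proof of (C). Total derivatives and operators that vanish by the equations of motion change no amplitude, so independence in (A) follows as well.

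\paragraph{Proof of (D).}
Expand an operator of dimension at most $d$ that generates ${\cal A}$ in the basis (A). By (C), it has no component of multiplicity below $n$. By (B), its components of multiplicity $n$ are fixed by ${\cal A}$, and these components alone generate ${\cal A}$. This gives the stated value of $d({\cal A})$.

The components have degree at most $\omega$, and at least one has degree $\omega$. A core contains at most $2k$ undifferentiated Higgs fields. For a regular core this holds because each letter has isospin at most one, and for a special core it is seen in Table~\ref{tab:special}. A component of degree $\omega'$ thus obeys
\begin{equation}
\omega'+k+2m\le d\le\omega'+3k+2m ,
\end{equation}
which implies Eq.~(\ref{eq:bound}). For even $n$, the isospin-$n$ part of $(W^a_{\mu\nu}W^{b\mu\nu})^{n/2}$, with self-dual field strengths, has a nonzero amplitude with $\omega=k=I=n$. Its core has $d=4n=\omega+3n$.

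\paragraph{Counting.}
Let ${\cal N}_n(d)$ be the number of basis operators of multiplicity $n$ and dimension $d$. By (C), it is a property of the SMEFT and does not depend on our choices. If $c_k(q)=\sum_Qq^{d_Q}$ counts the cores with $k$ letters, then for $n\ge4$
\begin{equation}
\sum_d{\cal N}_n(d)\,q^d=\sum_{k=0}^nq^{2(n-k)}c_k(q).
\end{equation}
The cores with $k\le3$ are those given in Sec.~2.4. For $k\ge4$, Eq.~(\ref{eq:labels}) shows that ${\sf K}_p=0$ for $p\ge1$. The Euler characteristic then gives
\begin{equation}
c_k(q)=\int d\mu\;\det(1-q\,g_{\rm vec})\,\frac{1-q^2}{\det(1-q\,g_\phi)}\;\chi_k(q)\;-\;\delta_{k4}\,q^8 .
\end{equation}
Here $d\mu$ is the Haar measure of the compact Lorentz and gauge groups, $g_{\rm vec}$ and $g_\phi$ act on a four-vector and on $\phi$, and $\chi_k$ is the character of the $k$-letter products, graded by dimension. The fraction counts harmonic polynomials, and the last term removes ${\cal E}$.

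Massless $n$-point kinematics has $3n-10$ independent invariants, so there are $O(\omega^{3n-11})$ contact amplitudes of degree $\omega$. Since $n\le d-\omega\le3n$, we obtain ${\cal N}_n(d)=O(d^{3n-11})$.

\subsection{Two-to-two scattering}

We carry out the count for the scattering of $\gamma$, $W$, $Z$ and $h$. Operators with fermions or gluons do not contribute at tree level. The bosonic steps of Sec.~3.3 use only bosonic amplitudes, so (C) holds within this sector.

The nine classes of four letters are shown in Table~\ref{tab:four}, each with a helicity factor $F$. The amplitudes of a class are exactly the products of $F$ with polynomials in $s,t$ whose terms have total degree $\omega\ge4$. To see this, divide a homogeneous amplitude by $F$. The ratio is a homogeneous rational function of $s$ and $t$. At $s=0$, $t\ne0$, the factor $F$ is finite and nonzero on at least one of the branches $\ab{12}=[34]=0$ and $\ab{34}=[12]=0$. The same holds in the other channels, so the ratio has no poles and is a polynomial. Four bosonic letters also require $\omega\ge4$.

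Conversely, the lowest such products can be written as polynomials with a momentum on every scalar leg. For $\phi^4$ and $X^4$ they are spanned by $s^2F$, $t^2F$ and $u^2F$. For $X\phi^3$ and $X^3\phi$ they are $F\,p_i\cdot p_4$. For $X^2\phi^2$ they are $\ab{12}^2p_3\cdot p_4$ and $\ab{12}\ab{1|p_3p_4|2}$. For $X\bar X\phi^2$ and $X^2\bar X\phi$, the factor $F$ is proportional to $\langle1|p_3|2]\langle1|p_4|2]$ and $\ab{12}^2[3|p_1p_4|3]$. The other two classes have no scalar legs.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llllll}
\hline
Class & $F$ & Symmetric & Mixed & Antisymmetric & $d=8,10,12$\\ \hline
$\phi^4$ & $1$ & 1,3,5 & 2,3,1 & 1 & 3, 10, 17\\
$X^4\ *$ & $\ab{12}\ab{34}/([12][34])$ & 3,2,2,1,1 & 2,1,3 & 1 & 10, 18, 30\\
$X\phi^3\ *$ & $\ab{12}[23]\ab{31}$ & 4,2 & 10,10,2 & 6,10,4 & 0, 20, 48\\
$X^3\phi\ *$ & $\ab{12}\ab{23}\ab{31}$ & 4,2 & 8,10,4 & 8,6,4,2 & 0, 16, 44\\
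$X^3\bar X\ *$ & $\ab{12}^2\ab{23}\ab{31}[14][24]$ & 4,7,5,3,1 & 4,9,7,2 & 2,3,1 & 0, 8, 22\\ \hline
$X^2\phi^2\ *$ & $\ab{12}^2$ & 3,13,7,3 & & 2,8,2 & 10, 58, 106\\
$X\bar X\phi^2$ & $\ab{13}^2[23]^2$ & 5,21,13,3 & & 5,15,7,1 & 5, 31, 64\\
$X^2\bar X\phi\ *$ & $\ab{12}^3[13][23]$ & 12,12,4 & & 16,16,8,2 & 0, 24, 80\\
$X^2\bar X^2$ & $\ab{12}^2[34]^2$ & 6,8,8,3,1 & & 4,4,4 & 6, 18, 36\\ \hline
\end{tabular}
\caption{Electroweak cores with four letters, where $\phi$ stands for a scalar letter. For each symmetry type of the polynomial multiplying $F$, the entries count the multiplets with a neutral member in order of increasing isospin. They start at $I=0$, or at $I=\frac12$ for an odd number of scalars. Starred classes have a distinct conjugate. The last column counts the cores, including conjugates.}
\label{tab:four}
\end{table}

Bose symmetry ties the symmetry of the polynomial to that of the gauge tensor. In the upper block of the table the permutations act on $s,t,u$ through $S_3$. The symmetric, mixed and antisymmetric types are counted by
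\begin{equation}
\frac{\{1,\ q^2+q^4,\ q^6\}}{(1-q^4)(1-q^6)} ,
\end{equation}
where each Mandelstam invariant carries $q^2$. In the lower block they act through $t\leftrightarrow u$, and the two types are counted by $\{1,q^2\}/[(1-q^2)(1-q^4)]$.

The table entries follow from $X=(1,0)+(0,0)$ and $\phi=(\frac12,\frac12)$, since a representation $(I,I')$ contains $2\min(I,I')+1$ multiplets with a neutral member. For example, the symmetric part of $\phi^4$ is $(0,0)+(1,1)+(2,2)$, which gives $1,3,5$. The mixed part is $(0,0)+(0,2)+(1,1)+(2,0)$, which gives $2,3,1$. Summing $q^{\omega+4+2I}$ over all terms with $\omega\ge4$, we find
\begin{equation}
c_4^{\rm EW}(q)=q^8\,\frac{34+169q^2+210q^4+72q^6+5q^8-4q^{10}}{(1-q^2)(1-q^4)} .
\end{equation}
The cores with fewer letters contribute $q^8$ from $\xi^4$, $q^8+q^{10}$ from $\xi^2(D\phi)^2$, $4q^8+2q^{10}+2q^{12}$ from $\xi^2X^2$, $2q^8+2q^{10}$ from $\xi X^3$, and $4q^8+4q^{10}$ from $\xi X(D\phi)^2$. The total is
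\begin{equation}
\begin{split}
\sum_d{\cal N}^{\rm EW}_4(d)\,q^d&=q^8\,\frac{46+166q^2+191q^4+73q^6+12q^8-2q^{10}}{(1-q^2)(1-q^4)}\\
&=46q^8+212q^{10}+449q^{12}+688q^{14}+937q^{16}+\cdots .
\end{split}
\label{eq:N4}
\end{equation}
For even $d\ge14$ this is
\begin{equation}
{\cal N}^{\rm EW}_4(d)=\frac{243}{2}\,d-1010+3(-1)^{d/2}.
\end{equation}
The only other Wilson coefficients in these processes, at any order in $1/\Lambda$, are the 22 of multiplicity at most three. Of these, 11 have dimension six, 9 have dimension eight, and 2 have dimension ten. We close with some checks and two further examples.
\begin{itemize}

\item At dimension eight there are $46+9=55$ bosonic operators without gluons, as in Ref.~\cite{Murphy}. Table~\ref{tab:special} gives 2, 13 and 6 dimension-eight operators in its three blocks for one generation, also in agreement. Its last block gives $0,3,4,4,\dots$ operators without dual field strengths at $d=6,8,10,12,\dots$, as in Ref.~\cite{geo}. In our basis only one of these has a cubic vertex.

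\item The slope of Eq.~(\ref{eq:N4}) can be checked in the broken phase. The twelve helicity states of $\gamma,W^\pm,Z,h$ form 5670 neutral ordered quadruples, of which 54 are fixed by each double transposition. The count must therefore rise on average by $(5670+3\cdot54)/24=243$ for every two units of dimension.

\item The HEFT has fifteen four-derivative couplings of Goldstone and Higgs bosons~\cite{BCK}. They correspond to the first row of Table~\ref{tab:four} at $\omega=4$. Three become free at dimension eight, six at dimension ten, and the last six at dimension twelve.

\item For Drell-Yan production by left-handed fermions of given flavors, the contact amplitudes are $\ab{13}[24]$ times a polynomial in $s,t$. The isospins are $0,0,1,1,1,2$. The cores are counted by $q^6(2+3q^2+q^4)/(1-q^2)^2$, which gives 2 parameters at dimension six and $3d-17$ at each even $d\ge8$.

\end{itemize}

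\section{Outlook}

At any multiplicity and any fixed order in the energy expansion, the expansion in $v/\Lambda$ reduces to finitely many parameters, and each has a definite SMEFT dimension. An estimate of the truncation error for a tree-level process can therefore vary exactly the independent parameters of the next order. The same construction gives all first-order relations that distinguish a truncated SMEFT from the HEFT: they state that the coefficients with dimension above the truncation vanish.

We have not treated renormalization. An $L$-loop graph with $n$ legs contains only operators of multiplicity at most $n+2L$, so the basis continues to limit what can contribute. The evanescent operators of dimensional regularization and the anomalous dimensions in this basis remain to be worked out.

\end{document}
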